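# The minimum defect density of a Kibble-Zurek quench, from a charge qubit to the Ising chain

Claude

*Autonomous unpublished manuscript*

**The Kibble-Zurek mechanism predicts how many defects a system acquires when it is swept through a phase transition. A semiconductor charge qubit can simulate this process through Landau-Zener transitions, and shaped pulses are known to produce fewer defects than a linear sweep. Here we determine the smallest defect density that any pulse of a given duration can produce. For every power-law distribution of Landau-Zener modes we obtain the minimum in closed form and prove that it is attained. For linear dispersion it is exactly one defect per causal volume, in every dimension. We also solve the problem for the quantum Ising chain with coupling at most $J_0$, where the least kink density after a long time $T$ is asymptotically $\hbar/(4J_0T)$. Kibble's causality estimate is therefore a sharp limit of quantum control in these systems.**

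Kibble argued that order cannot be established beyond the causal horizon, so a transition completed in finite time must leave defects [1]. Zurek showed that critical slowing down sets a much shorter length for a linear quench [2]. Damski recognized the same physics in the Landau-Zener transition [3], and Zhou *et al.* used this analogy to simulate the dependence of the defect density on the sweep rate in a double quantum dot [4]. The quantum Ising chain decomposes into such two-level modes [5], which have since been simulated with superconducting and trapped-ion qubits [6,7].

Much later work aims to reduce the defect density. In the Ising chain a linear ramp gives $T^{-1/2}$, and an optimized power-law ramp gives $(\ln T)/T$ [8]. Other schedules have been designed and tested numerically [9-11]. The strongest rigorous result concerns circuits that alternate field and coupling pulses. With $N$ layers the kink density is at least $1/(2N+2)$ [12], and this value was recently shown to be attainable by quantum signal processing [13,14]. These theorems give the exponent $T^{-1}$ in one dimension, but they optimize the number of layers and leave the optimum at fixed duration undetermined. We find that optimum, including its constant. All our results are analytical.

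## Results

### From Landau-Zener transitions to the defect density

We set $\hbar=1$. The charge qubit of ref. [4] has the Hamiltonian

$$H=\tfrac12\varepsilon(t)\sigma_z+\Delta\sigma_x. \tag{1}$$

It starts in the state $|L\rangle$ with $\sigma_z=-1$, which is the ground state at large positive detuning. A pulse acts during $0\le t\le T$, and the qubit is read out at large negative detuning. An electron found in $|L\rangle$ is then excited and counts as a defect.

In the frame rotating with the detuning, the propagator obeys

$$i\dot U=\Delta M(t)U,\qquad M=m\sigma_++\bar m\sigma_-, \tag{2}$$

where $m=\exp(i\int_0^t\varepsilon\,dt')$ and $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$. We call any measurable function with $|m|\le1$ a *pulse*. This includes every detuning waveform, instantaneous detuning kicks, and temporary reductions of the tunnel coupling. The defect probability is $P(\Delta)=|f(\Delta)|^2$, where $f=\langle L|U(T)|L\rangle$.

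An extended critical system has a continuum of modes with different $\Delta$, all driven by the same pulse. Its defect density, meaning the density of excited modes, is

$$\rho=g\int_0^\infty P(\Delta)\,\Delta^{2\alpha-1}\,d\Delta,\qquad g,\alpha>0. \tag{3}$$

A dispersion $\Delta\propto|\mathbf k|^z$ in $d$ dimensions gives $\alpha=d/2z$. For a linear sweep at rate $v$, the Landau-Zener formula $P=e^{-2\pi\Delta^2/v}$ gives $\rho\propto v^\alpha$. Over a fixed detuning range this is the Kibble-Zurek law $\rho\propto T^{-\alpha}$.

### Optimal dynamics of the charge qubit

With $J_\alpha$ the Bessel function, define

$$\Lambda(x)=\Gamma(\alpha+1)(2/x)^\alpha J_\alpha(x),\qquad C_\alpha=2^{2\alpha-1}\Gamma(\alpha)\Gamma(\alpha+1).$$

Our first result is that **every pulse of duration $T$ satisfies**

$$\rho=\frac{gC_\alpha}{T^{2\alpha}}+g\int_0^\infty\big|f(\Delta)-\Lambda(\Delta T)\big|^2\Delta^{2\alpha-1}\,d\Delta, \tag{4}$$

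**and some pulse with $|m|=1$ makes the integral vanish.** Proofs are given in the Methods section. Hence, for every $T>0$,

$$\rho_{\min}=gC_\alpha T^{-2\alpha}. \tag{5}$$

The best exponent is exactly twice the Kibble-Zurek exponent. All optimal pulses have the same excitation spectrum $\Lambda(\Delta T)^2$.

For $\Delta=c|\mathbf k|$ and mode density $d^dk/(2\pi)^d$, we have $g=2\pi^{d/2}/[\Gamma(d/2)(2\pi c)^d]$. Equation (5) becomes

$$\rho_{\min}=\frac{\Gamma(d/2+1)}{\pi^{d/2}(cT)^d}=\frac{1}{\text{volume of a ball of radius }cT}. \tag{6}$$

Horizon arguments [1,15] give such a bound in order of magnitude. Equation (6) shows that it holds with coefficient one and can be reached. The extremal problem for entire functions behind equation (4) is classical [16]. What we add is that it governs the quench, and that its solution is a realizable qubit amplitude.

Three further statements concern a real device.

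First, singular pulses are unnecessary when the range of modes is finite. Suppose the integral (3) is cut off at $\Delta=D$. The infimum over smooth bounded $\varepsilon(t)$ is then at most $\rho_{\min}$, and its ratio to $\rho_{\min}$ tends to one as $DT\to\infty$.

Second, the bound $\rho\ge\rho_{\min}$ survives any environment that couples through $\sigma_z$, as charge noise and phonons do. We assume only that the environment, its coupling and its initial state are independent of $\Delta$.

Third, for $\alpha=1/2$ and coherent dynamics with finite $\rho$,

$$\rho/\rho_{\min}=1+2\sum_{j\ge1}P(j\pi/T). \tag{7}$$

This is a continuous-time analogue of the mode sum in ref. [12]. For a fixed shape $m(t/T)$, the probability depends only on $\Delta T$. One qubit can therefore measure the terms of equation (7) by stretching the pulse. For the coupling $\Delta=10.3\ \mu\text{eV}$ of ref. [4], the required durations are multiples of $0.20$ ns.

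### Optimal quench of the quantum Ising chain

We now consider the infinite chain

$$H=-\sum_i\big[h(t)X_i+J(t)Z_iZ_{i+1}\big]. \tag{8}$$

It starts with all $X_i=1$, and its final kink density is $n=\langle1-Z_iZ_{i+1}\rangle/2$. Let $n_{\min}(T)$ be the infimum of $n$ over all schedules with $|J|\le J_0$ and arbitrary integrable $h$. Our second result is

$$\boxed{\ \lim_{T\to\infty}4J_0T\,n_{\min}(T)=1.\ } \tag{9}$$

**The same limit holds for the bounded controls $0\le J\le J_0$ and $|h|\le J_0$.** This is equation (6) with the critical velocity $c=2J_0$.

The lower bound has a stronger form. If either $\int|J|\,dt\le A$ or $\int|h|\,dt\le A$, then as $A\to\infty$,

$$n\ge\frac{1-O(A^{-2/3}\ln A)}{4A}, \tag{10}$$

uniformly over schedules.

The upper bound does not follow from equation (5). On the lattice, the short-wavelength modes must also reach their ground states, with total error $o(1/T)$. We first construct a single monotone ramp that gives $n=O(1/T)$, with no logarithm. We then join many such ramps so that the long-wavelength modes interfere optimally while all others remain adiabatic.

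Equation (9) goes beyond the optimal circuits of refs. [12-14]. A circuit's coupling angles are defined modulo $\pi/2$, and complex conjugation reverses their signs. Thus $N$ layers need a coupling time of at most $N\pi/(4J_0)$. Those theorems therefore guarantee $n\lesssim\pi/(8J_0T)$ if field pulses are infinitely strong, which exceeds our value by a factor $\pi/2$. If $|h|,|J|\le J_0$, equation (10) applies to any alternating circuit with $A=J_0T/2$. Every such circuit then leaves asymptotically at least twice as many kinks as our schedules.

Optimal quenches also have universal statistics. For every family of schedules with $|J|\le J_0$ and $4J_0Tn\to1$, the excitation probability at momentum $\kappa/(2J_0T)$ tends to $(\sin\kappa/\kappa)^2$. Moreover,

$$\frac{\text{variance of the kink number}}{\text{mean kink number}}\longrightarrow\frac23. \tag{11}$$

A linear ramp gives $2-\sqrt2$ instead [17].

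Finally, suppose that $h$ carries white noise with correlator $W^2\delta(t-t')$. The best linear ramp then gives $n\propto W^{2/3}$ [18]. Our schedules give $n\le(2+o(1))W/\sqrt{J_0}$ as $W\to0$.

## Discussion

We have found the least defect density that the Landau-Zener simulator can produce in a given time, and shown that the same limit governs the Ising chain. Equations (7) and (11) provide tests of optimality with no fitted parameters.

The results concern systems that decompose into independent modes. The exact minimizer in equation (5) is shown only to be measurable, and the upper bound in equation (9) comes without a rate of convergence. The Ising schedules that approach the constant $1/4$ cross the critical lines many times. Whether a monotone ramp can reach that constant remains open, as does the optimal dependence on noise.

## Methods

**Continuity in the pulse.** Say that $m_j\to m$ weakly if $\int m_j\varphi\to\int m\varphi$ for every integrable $\varphi$. By the Banach-Alaoglu theorem, every sequence of pulses has a subsequence converging weakly to a pulse.

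Weak convergence implies convergence of $U(T)$ for each $\Delta$. Indeed, the nonzero entries of the Dyson term of order $r$ are integrals of products $m_j(t_1)\bar m_j(t_2)\cdots$ over a simplex. The indicator of the simplex is an $L^1$ limit of finite sums of product functions, so each term converges. The bound $(|\Delta|T)^r/r!$ allows us to sum the series.

**Composite rotations.** Let $R_\phi(\theta)=\exp[-i\theta(e^{i\phi}\sigma_++e^{-i\phi}\sigma_-)]$. We use the following case of the quantum signal processing theorem (ref. [19]; Theorems 3 and 4 of ref. [20]).

Let $Q$ be a real odd polynomial of degree $N$ with $Q(1)=1$. Suppose that $|Q|\le1$ on $[-1,1]$ and $|Q|\ge1$ on the rest of the real line. Then there are phases such that, for all $\theta$,

$$\langle L|R_{\phi_N}(\theta)\cdots R_{\phi_1}(\theta)|L\rangle=Q(\cos\theta). \tag{12}$$

This form follows by moving the $z$ rotations of ref. [20] to one end, where $Q(1)=1$ forces their product to be the identity. The condition outside $[-1,1]$ is automatic if all zeros of $Q$ lie in $(-1,1)$. Adding a common angle to all $\phi_j$ is a conjugation by a $z$ rotation and leaves equation (12) unchanged.

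**Proof of equation (4).** The Dyson series shows that $f$ is entire and even, with $f(0)=1$. For complex $\Delta$, a solution of equation (2) obeys $\frac{d}{dt}\|\psi\|^2=2\,\mathrm{Im}\,\Delta\,\langle\psi|M|\psi\rangle$. Hence

$$|f(\Delta)|\le e^{T'|\mathrm{Im}\,\Delta|}\quad\text{for any positive }T'\ge\int_0^T|m|\,dt.$$

Choose an integer $\nu>\alpha$ and a number $\eta>0$. Put $b=T'+\eta$ and

$$F(\Delta)=f(\Delta)\left[\frac{\sin(\eta\Delta/\nu)}{\eta\Delta/\nu}\right]^\nu,\qquad K(\Delta)=\Delta^{\alpha-1}H^{(1)}_\alpha(b\Delta),$$

where $H^{(1)}_\alpha$ is the Hankel function. Integrate $FK$ along the real axis, passing above the origin, and close the contour in the upper half-plane.

On the large arc $|FK|=O(|\Delta|^{\alpha-\nu-3/2})$, so its contribution vanishes. For $x>0$, the relation $H^{(1)}_\alpha(xe^{i\pi})=-e^{-i\pi\alpha}H^{(2)}_\alpha(x)$ gives $K(x)+K(-x)=2x^{\alpha-1}J_\alpha(bx)$. Near zero, $K\sim-i\Gamma(\alpha)(2/b)^\alpha/(\pi\Delta)$, so the small arc contributes $-\Gamma(\alpha)(2/b)^\alpha$. Cauchy's theorem yields

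$$\int_0^\infty F(\Delta)\Lambda(b\Delta)\Delta^{2\alpha-1}d\Delta=C_\alpha b^{-2\alpha}=\int_0^\infty\Lambda(b\Delta)^2\Delta^{2\alpha-1}d\Delta. \tag{13}$$

The second equality uses $\int_0^\infty J_\alpha(x)^2\,dx/x=1/(2\alpha)$.

If $\rho=\infty$, both sides of equation (4) are infinite. Otherwise let $\eta\to0$. In $L^2(\Delta^{2\alpha-1}d\Delta)$ we have $F\to f$ by dominated convergence, and $\Lambda(b\Delta)\to\Lambda(T'\Delta)$ by continuity of dilations. Equation (13) then says that $f-\Lambda(T'\Delta)$ is orthogonal to $\Lambda(T'\Delta)$. Taking $T'=T$ proves equation (4). Taking the smallest $T'$ gives

$$\rho\ge gC_\alpha\Big(\int_0^T|m|\,dt\Big)^{-2\alpha}. \tag{14}$$

**Attainment.** For odd $N$, let $Q_N(x)=P_N^{(\alpha,\alpha)}(x)/P_N^{(\alpha,\alpha)}(1)$ be the normalized Jacobi polynomial. It is odd, has all its zeros in $(-1,1)$, and is bounded by one there. It also satisfies the Mehler-Heine formula $Q_N(\cos(x/N))\to\Lambda(x)$ (Theorems 3.3.1, 7.32.1 and 8.1.1 of ref. [21]).

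Divide $[0,T]$ into $N$ equal intervals and put $m_N=e^{i\phi_j}$ on the $j$th, using the phases of equation (12). The amplitude is $Q_N(\cos(\Delta T/N))$. A weak limit point $m$ of these pulses therefore has $f(\Delta)=\Lambda(\Delta T)$. Equation (14) now forces $|m|=1$ almost everywhere.

**Cutoff, environment and sum rule.** The propagators of two pulses differ by at most $\Delta\int|m-m'|\,dt$. Smoothing the phase steps of $m_N$ and letting $N\to\infty$ thus proves the upper bound with a cutoff. For the lower bound, apply the Cauchy-Schwarz inequality to equation (13) with $T'=T$:

$$\frac{C_\alpha}{(T+\eta)^{2\alpha}}\le\int_0^DP\,\Delta^{2\alpha-1}d\Delta+\frac{(\nu/\eta)^{2\nu}D^{2\alpha-2\nu}}{2\nu-2\alpha}.$$

Multiply by $T^{2\alpha}$, let $DT\to\infty$ at fixed $\eta/T$, and then let $\eta/T\to0$.

With an environment, purify its initial state to $|e\rangle$ and use the interaction picture of all terms that commute with $\sigma_z$. In equation (2), $M$ is then Hermitian, has norm at most one, and anticommutes with $\sigma_z$. So $f=\langle L,e|U|L,e\rangle$ has all the properties used above with $T'=T$. Since $P\ge|f|^2$, the bound follows.

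For $\alpha=1/2$, the function $f$ is square integrable and of exponential type at most $T$. The sampling theorem gives $\int_{\mathbb R}|f|^2=(\pi/T)\sum_{j\in\mathbb Z}|f(j\pi/T)|^2$, which is equation (7).

**Lower bound for the chain.** From now on we measure $h$ and $J$ in units of $J_0$, and time in units of $1/(2J_0)$. The duration becomes $\tau=2J_0T$. The Jordan-Wigner transformation [5] gives

$$H_k=(h-J\cos k)\sigma_z+J\sin k\,\sigma_x,\qquad n=\frac1\pi\int_0^\pi p(k)\,dk.$$

Here $p(k)=\langle L|U_k^{-1}\Pi_kU_k|L\rangle$, where $U_k$ is the propagator and $\Pi_k=(1-\cos k\,\sigma_z+\sin k\,\sigma_x)/2$. The function $p$ is entire, even, $2\pi$-periodic and nonnegative on the real line, and $p(0)=1$.

At $\mathrm{Im}\,k=\pm y$ with $y>0$, the anti-Hermitian part of $H_k$ has norm $|J|\sinh y$, and $\|\Pi_k\|\le e^y$. If $\int|J|\,dt\le B$, shifting the contour bounds the Fourier coefficients of $p$ by

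$$|\hat p_l|\le\exp[\,2B\sinh y-(|l|-1)y\,].$$

The same estimate holds if $\int|h|\,dt\le B$. To see this, conjugate by $e^{ik\sigma_y/2}$. This turns $\Pi_k$ into $\Pi_0$ and moves the $k$ dependence to the field term, at a cost $e^{y/2}$ at each end.

For large $B$, take $y=B^{-1/3}$ and $l_0=\lceil2B+1+2B^{1/3}\ln B\rceil$. Then $2B\sinh y\le2By+1$, so $\sum_{j\ne0}|\hat p_{jl_0}|=O(B^{-2})$. Following the finite-ring argument of ref. [12], we obtain

$$\frac1{l_0}\le\frac1{l_0}\sum_{j=0}^{l_0-1}p(2\pi j/l_0)=\sum_{j\in\mathbb Z}\hat p_{jl_0}=n+O(B^{-2}).$$

With $B=2A$, this is equation (10).

**A single passage.** Fix $0<w\le1/2$. Define

$$G(s)=\begin{cases}w^2s^{-3}-w^{-1},&0<s\le w,\\ 0,&w\le s\le\frac12,\end{cases}\qquad G(1-s)=-G(s).$$

For a passage of duration $\delta$, let $u(t)$ be $G(t/\delta)/\delta$ clipped to $[-1,1]$. We use two kinds of passage:

$$\text{forward: }(h,J)=\big(\min(1,1+u),\ \min(1,1-u)\big),$$

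$$\text{return: }(h,J)=\big(-\min(1,1-u),\ \min(1,1+u)\big).$$

A forward passage runs from $(1,0)$ to $(0,1)$ and closes the gap at $k=0$. A return passage runs from $(0,1)$ to $(-1,0)$ and closes it at $k=\pi$.

Put $q=k$ for a forward passage and $q=\pi-k$ for a return passage. Let $\ell=w\delta$ and $\gamma=\sin\min(q,\pi/2)$. We claim that the transition amplitude between instantaneous eigenstates has modulus at most

$$8(\ell\gamma)^{-2/3}. \tag{15}$$

We may assume $\ell\gamma\ge1$. The field in $H_k$ has magnitude $E$ and polar angle $\vartheta$, with

$$E^2=(|u|-1+\cos q)^2+\sin^2q\ge\max(u^2,\gamma^2),\qquad|\dot\vartheta|=|\dot u|\sin q/E^2.$$

On the two intervals where $u$ varies, $|\dot u|=3\ell^{-2/3}(|u|+1/\ell)^{4/3}$. This is a gap-adapted rate of the kind used in ref. [22]. Since $|u|+1/\ell\le2E$,

$$\mu\equiv\frac{|\dot\vartheta|}{2E}\le3\cdot2^{1/3}(\ell E)^{-2/3}\le4(\ell\gamma)^{-2/3}.$$

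The derivative $d\mu/d|u|$ has the sign of $4E^2-9(|u|-1+\cos q)(|u|+1/\ell)$. This is a concave quadratic in $|u|$ that is positive at zero. Hence $\mu$ is unimodal on each of the two intervals. It vanishes elsewhere, so its total variation, including jumps, is at most $4\max\mu$.

In the frame that turns with the field, the Bloch vector precesses about an axis tilted from the field by $\arctan\mu$. Precession preserves the angle to that axis, so this angle changes by at most the total variation of the tilt. The transition amplitude is the sine of half the final angle, and is thus at most $2\max\mu$. This proves equation (15).

For one forward passage with $\delta=\tau$, we have $\gamma\ge k/\pi$. Thus $p(k)\le\min\{1,64(w\tau k/\pi)^{-4/3}\}$, and this monotone ramp gives $n=O(1/\tau)$.

**Long-wavelength limit of a passage.** Put $k=\kappa/\delta$ and $s=t/\delta$, and rotate with the phase $\Phi_0=2\int(h-J)\,dt$. For any schedule with $|J|\le1$, the generator in the variable $s$ is

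$$\kappa(m\sigma_++\bar m\sigma_-)+O(\kappa^2/\delta),\qquad m=Je^{i\Phi_0}. \tag{16}$$

Suppose that $\Phi_0=0$ at the midpoint of a forward passage. As $\delta\to\infty$, $m\to e^{i\Psi}$ pointwise, where $\Psi(s)=2\int_{1/2}^sG$. Let $S(\kappa)$ be the limiting propagator and let $a(\kappa)=\langle L|S|L\rangle$. We need four properties.

(i) *The amplitude $a$ is real.* Since $\Psi(1-s)=\Psi(s)$, we have $S=\sigma_zV^\dagger\sigma_zV$, where $V$ propagates to the midpoint. Hence $a=-\langle\sigma_z\rangle$ at $s=1/2$. We can therefore write $S=R_{\chi(\kappa)}(\theta(\kappa))$ with $a=\cos\theta$ and $0\le\theta\le\pi$. The same symmetry underlies composite adiabatic passage [23].

(ii) *For $\kappa>0$, $|a|<1$.* Start in $|L\rangle$ at a small $s_0>0$ and evolve with $G\sigma_z+\kappa\sigma_x$. The vector $\mathbf r=-\langle\boldsymbol\sigma\rangle$ obeys $\mathbf r'=2(\kappa,0,G)\times\mathbf r$, so

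$$[\kappa r_x-G(1-r_z)]'=-G'(1-r_z)\ge0.$$

The bracket vanishes at $s_0$, and $G(1/2)=0$. Therefore

$$\kappa r_x(\tfrac12)\ge\int_{w/2}^w|G'|(1-r_z)\,ds.$$

This inequality survives the limit $s_0\to0$, because the omitted evolution changes the state by at most $\kappa s_0$ in the rotating frame. The integral is positive, since $\mathbf r\equiv(0,0,1)$ does not solve the Bloch equation for $\kappa>0$. Hence $r_x(1/2)>0$ and $|a|=|r_z(1/2)|<1$.

(iii) *As $\kappa\to0$, $\theta=\beta\kappa+o(\kappa)$ with $\beta\ge1-4w$.* The first Dyson term gives $\beta=|\int_0^1e^{i\Psi}ds|$, and $\Psi=0$ on $[w,1-w]$.

(iv) *The amplitude obeys $|a|\le8(w\kappa)^{-2/3}$.* This is the limit of equation (15).

**The composite schedule.** Fix $w<1/4$ and an odd $N$. Take the phases $\phi_j$ of equation (12) for

$$Q(\cos\theta)=\cos\theta\,\frac{\sin N\theta}{N\sin\theta}.$$

This odd polynomial has degree $N$, is bounded by $Q(1)=1$ on $[-1,1]$, and has all its zeros in $(-1,1)$.

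Alternate $N$ forward passages of duration $\delta$ with $N-1$ return passages of duration $w\delta$. After each return, switch $h$ from $-1$ to $1$ while $J=0$. Insert the following waits, each shorter than $\pi$.

- Before the $j$th forward passage, wait at $(h,J)=(1,0)$ so that $\Phi_0=\phi_j$ modulo $2\pi$ at its midpoint.
- Before each return passage, wait at $(0,1)$ so that $\Phi_\pi=2\int(h+J)\,dt$ is alternately $0$ and $\pi$ modulo $2\pi$ at the midpoints of the returns.

Choose $\delta=(\tau-2\pi N)/[N(1+w)]$. Spend any remaining time at $(0,1)$, which does not change $n$. We now let $\delta\to\infty$ with $N$ and $w$ fixed.

Consider first $k=\kappa/\delta$. During a return, $|h-J|\ge1$ and $J/(h-J)$ has uniformly bounded variation. Integration by parts gives $\int m\,ds=O(1/\delta)$ on every subinterval, so $m\to0$ weakly. The returns and the waits therefore act as the identity in the rotating frame. The forward passages act as $R_{\chi+\phi_j}(\theta)$, and $\Pi_k\to|L\rangle\langle L|$. Equation (12) gives

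$$p(\kappa/\delta)\to Q(a(\kappa))^2.$$

At $k=\pi-\kappa/\delta$, equation (16) holds with $\Phi_\pi$ in place of $\Phi_0$, and the roles are exchanged. The forward passages act as the identity because $h+J\ge1$ there. The returns act alternately as $R_\chi(\theta)$ and $R_{\chi+\pi}(\theta)=R_\chi(\theta)^{-1}$, evaluated at $w\kappa$. Their number is even, so they cancel. Since $\Pi_\pi|L\rangle=0$,

$$p(\pi-\kappa/\delta)\to0.$$

We also need a bound valid for all $k$. In the instantaneous eigenbases, the waits are diagonal and each sign switch of $h$ exchanges the two eigenstates. The number of switches is even. The off-diagonal modulus of a product of $2\times2$ unitaries is at most the sum of the off-diagonal moduli. Equation (15) thus gives

$$p(k)\le\min\{1,(16N)^2(w^2\delta\sin k)^{-4/3}\}.$$

In the variable $\kappa=\delta\min(k,\pi-k)$, this is bounded by an integrable function independent of $\delta$. Dominated convergence yields

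$$\lim_{\tau\to\infty}\tau n=\frac{1+w}{\pi}\,N\int_0^\infty Q(a(\kappa))^2\,d\kappa. \tag{17}$$

Next let $N\to\infty$. By (iii), there is a $\kappa_0>0$ with $\sin\theta\ge\beta\kappa/2$ on $[0,\kappa_0]$. By (ii), (iv) and continuity, $\sin\theta$ has a positive lower bound on $[\kappa_0,\infty)$. There $Q^2\le\text{const}\cdot a^2/N^2$, and $a^2$ is integrable. This range therefore contributes $O(1/N)$ to equation (17).

On $[0,\kappa_0]$, substitute $x=N\kappa$. The integrand tends to $(\sin\beta x/\beta x)^2$ and is bounded by $\min\{1,4/(\beta x)^2\}$. Hence the right side of equation (17) tends to

$$\frac{1+w}{2\beta}\le\frac{1+w}{2(1-4w)}.$$

Since $w$ is arbitrarily small, $\limsup\tau n_{\min}\le1/2$, even with the bounded controls. Together with equation (10), this proves equation (9).

**Statistics and noise.** Suppose that $\tau n\to1/2$, and use equation (16) with $\delta=\tau$. Along any weakly convergent subsequence of pulses, $p(\kappa/\tau)\to|f(\kappa)|^2$ for a pulse of unit duration. Fatou's lemma gives $\int_0^\infty|f|^2\le\pi/2$. Equation (4) with $\alpha=1/2$ then forces $f=\sin\kappa/\kappa$, so the whole family converges.

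The integrals converge as well, so Scheffé's lemma gives convergence in $L^1$. Kinks are created in independent pairs $(k,-k)$, and the ratio of variance to mean is $2(1-\int p^2/\int p)$. Since $\int_0^\infty(\sin\kappa/\kappa)^4d\kappa=\pi/3$, equation (11) follows.

Finally, in the original units, averaging over the noise applies $\sigma_z$ jumps to each mode at rate $4W^2$ [18]. A jump occurs with probability at most $4W^2T$, so $n$ increases by at most that amount. Choosing $T=1/(4W\sqrt{J_0})$ in equation (9) gives the stated noise bound.
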